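# Optimal Contraction and Bernstein–von Mises Thresholds for Median of Means Posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minsker and Yao built a robust posterior from a median of means estimate of the log-likelihood. They bounded its contraction rate under contamination and proved a Bernstein–von Mises theorem for uncontaminated samples. We choose the scale and the reference point of their construction from the data. Under $q$ moments and an unknown number $\mathcal O$ of adversarial outliers, the posterior then (a) contracts at the minimax rate $N^{-1/2}+(\mathcal O/N)^{1-1/q}$, with exponential confidence, and (b) satisfies the Bernstein–von Mises theorem whenever $\mathcal O=o(N^{(q-2)/(2q-2)})$. This exponent is optimal, whereas with the original tuning a single outlier invalidates the theorem. We also (c) prove, for smooth models, their conjecture that the theorem fails for the classical median, and identify $N^{1/3}$ as the number of blocks beyond which even the Gaussian shape can be lost.

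## 1. Introduction.

A robust Bayesian method has two tasks. It should stay near the target when many observations are corrupted, and it should reproduce the usual credible sets when few are. This paper determines how well the median of means (MOM) principle can perform both.

Let $\tilde X_1,\dots,\tilde X_N$ be i.i.d. copies of $X\sim P$. An adversary inspects them and changes at most $\mathcal O$, and we observe the result $X_1,\dots,X_N$. The model $\{p_\theta:\theta\in\Theta\subseteq\mathbb R^d\}$ may be misspecified, and the prior $\Pi$ has density $\pi(\theta)$. Put $\ell(\theta,x)=-\log p_\theta(x)$ and
$$L(\theta,\theta')=\mathbb E[\ell(\theta,X)-\ell(\theta',X)],\qquad L_N(\theta,\theta')=\frac1N\sum_{i=1}^N[\ell(\theta,\tilde X_i)-\ell(\theta',\tilde X_i)].$$
The target is the Kullback–Leibler projection $\theta_0$, and $L(\theta):=L(\theta,\theta_0)$. When they exist, we write $\dot\ell=\partial_\theta\ell(\theta_0,\cdot)$, $\Sigma=\mathbb E\dot\ell\dot\ell^T$ and $H=\partial^2_\theta L(\theta_0)$.

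Split the sample into $k$ blocks $G_1,\dots,G_k$ of size $n=N/k$. Let $\bar L_j(\theta,\theta')$ be the average of $\ell(\theta,X_i)-\ell(\theta',X_i)$ over $G_j$, set to $0$ if it is not finite. For a Huber-type function $\rho$, Minsker and Yao (2025), henceforth MY, define
$$\widehat L(\theta,\theta')\in\operatorname*{argmin}_z\sum_{j=1}^k\rho\Big(\sqrt n\,\frac{\bar L_j(\theta,\theta')-z}{\Delta}\Big),\qquad \widehat\Pi^{\theta'}(d\theta)\propto e^{-N\widehat L(\theta,\theta')}\pi(\theta)\,d\theta.\tag{1}$$
In their theory $\theta'$ is fixed, and $\Delta=\Delta_n\to\infty$ is deterministic with $\Delta_n=o(\sqrt n)$. Under $2+\tau$ moments and $k=o(n^\tau)$, their Theorem 1 gives a squared contraction radius of order $N^{-1}+\Delta_n\mathcal O/(k\sqrt n)$. Their Theorem 2 is a Bernstein–von Mises (BvM) theorem for $\mathcal O=0$. They conjecture that it fails for $\rho(x)=|x|$.

Other robust posteriors come with different guarantees. The $\rho$-posterior (Baraud and Birgé, 2020; Khribch and Alquier, 2026) has Hellinger bounds in which the contamination fraction enters through its square root. M-posteriors (Marusic et al., 2025) and Hölder posteriors (Fujisawa et al., 2026) satisfy BvM theorems for a modified loss, which in general changes the target under misspecification. Wu et al. (2026) obtain a Gaussian approximation around the minimizer of a worst-case convex risk, and coverage then needs a further condition on that minimizer.

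For point estimation, the rate $(\mathcal O/N)^{1-1/q}$ is known (Minsker, 2018; Lugosi and Mendelson, 2021; Oliveira and Resende, 2023), and Lepski's method can adapt to $\mathcal O$ (Dalalyan and Minasyan, 2022). The same quantity governs Gaussian approximation of robust means (Kock and Preinerstorfer, 2025). Our contribution is to reach these limits with the posterior (1).

### 1.1. Proposed approach.

Fix $q\ge2$ and $K\ge1$. Let $m$ be the median of the $\bar L_j(\theta,\theta')$, and put
$$\delta=\frac K{\sqrt N},\qquad b=b(\theta,\theta')=\frac{K(\|\theta-\theta'\|+\delta)}{\sqrt n},\qquad\widehat\lambda=\sup\Big\{\lambda:\frac1k\sum_{j}\min(|\bar L_j-m|,\lambda)^q\le b^q\Big\}.$$
We use (1) with $\Delta=\sqrt n\,\widehat\lambda$, taking the minimizer closest to $m$. If $\widehat\lambda=\infty$, then $\widehat L$ is the average of the $\bar L_j$. If the normalizing integral diverges, we set $\widehat\Pi^{\theta'}=\Pi$.

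The reference point is found by sampling. Start from any $\theta^{(0)}\in\Theta$, draw $\theta^{(i+1)}\sim\widehat\Pi^{\theta^{(i)}}$, and set
$$\widehat\Pi_N=\widehat\Pi^{\theta^{(T)}},\qquad T\ge4\log\log\big(e+\sqrt N\|\theta^{(0)}-\theta_0\|\big).$$
The mode $\widehat\theta_N$ is any point where the density of $\widehat\Pi_N$ is at least $1-1/N$ times its supremum. The construction does not involve $\mathcal O$ or a confidence level.

**Remark 1.** In their simulations MY already update $\theta'$ from posterior draws and estimate the scale by the median absolute deviation, although their theorems do not cover these choices. Our scale equation is a relative of Proposal 2 of Huber (1964); see also Chen and Zhou (2020). Obtaining fast rates from pairwise comparisons goes back to Audibert and Catoni (2011) and to MOM tournaments (Lugosi and Mendelson, 2020; Lecué and Lerasle, 2020).

## 2. Main results.

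The assumptions are listed at the end of this section. In Theorems 1 and 2 we require $K\ge200\sqrt q\,\sigma$, where $\sigma$ is the moment bound of Assumption 3.

**Theorem 1.** *Let Assumptions 1–4 hold. There are $c,C>0$, depending only on $q$ and the curvature constant $a$, with the following property. Let $\mathcal O\le k/3$, $1\le s\le ck$, and*
$$\eta=\sqrt{\frac DN}+K\sqrt{\frac sN}+\frac K{\sqrt n}\Big(\frac{\mathcal O}k\Big)^{1-1/q}.$$
*With probability at least $1-8e^{-s}$ over the sample and the $T$ draws,*
$$\|\widehat\theta_N-\theta_0\|\le C\eta\qquad\text{and}\qquad\widehat\Pi_N(\|\theta-\theta_0\|>t)\le e^{-aNt^2/8}\quad\text{for all }t\ge C\eta.$$

Here $D$ plays the role of the dimension. For bounded $n$, in particular $n=1$, the last term of $\eta$ has order $(\mathcal O/N)^{1-1/q}$.

The next result compares $\widehat\Pi_N$ with the Gaussian limit of the ordinary posterior of the *uncorrupted* sample (Kleijn and van der Vaart, 2012). That limit is centered at $\theta_N^*=\theta_0-H^{-1}N^{-1}\sum_i\dot\ell(\tilde X_i)$.

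**Theorem 2.** *Fix $P$, the model and the prior, and let Assumptions 1–5 hold. Suppose that $k\to\infty$, $K=o(\sqrt N)$ and*
$$K^2\sqrt k\,(\mathcal O/k)^{1-1/q}\to0.\tag{2}$$
*Then*
$$\big\|\widehat\Pi_N-\mathcal N(\theta_N^*,H^{-1}/N)\big\|_{\rm TV}\xrightarrow{P}0,\qquad\sqrt N(\widehat\theta_N-\theta_N^*)\xrightarrow{P}0.$$
*In particular, $\sqrt N(\widehat\theta_N-\theta_0)\xrightarrow{d}\mathcal N(0,H^{-1}\Sigma H^{-1})$.*

For bounded $n$ and $K$, condition (2) reads $\mathcal O=o(N^{(q-2)/(2q-2)})$. If $\sigma$ is unknown, $K$ may grow slowly. If $\mathcal O=0$, two moments suffice and $k$ is unrestricted from above.

Neither the rate nor the threshold can be improved, and the original tuning attains neither.

**Theorem 3.**

1. *Take $p_\theta=\mathcal N(\theta,1)$ and $\Theta=[-1,1]$. Let $\mathcal P$ consist of the mixtures of laws $\mathcal N(x,1)$ with $|\mathbb EX|\le1/2$ and $\mathbb E|X|^q\le\mathbb E|\mathcal N(0,1)|^q+1$. Suppose that $\mathcal O\to\infty$, $\mathcal O/N\to0$ and $0<t_N=o((\mathcal O/N)^{1-1/q})$. No sequence of data-dependent probability measures satisfies $\Pi_N'(|\theta-\theta_0|>t_N)\xrightarrow{P}0$ both*
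   - *(i) for uncorrupted samples from every $P\in\mathcal P$, and*
   - *(ii) for samples with $\mathcal O$ outliers from every finite mixture in $\mathcal P$.*

2. *Take $p_\theta=\mathcal N(\theta,I_2)$, $P=\mathcal N(0,I_2)$ and the uniform prior on the unit disc. Fix $\theta'\ne0$, and choose $\rho$ and $\Delta_n$ as in MY. If $k,n\to\infty$ and $1\le\mathcal O\le k/2$, then for a suitable adversary*
$$\widehat\Pi^{\theta'}\Big(\|\theta\|^2\le\frac{\Delta_n\mathcal O}{25k\sqrt n}\Big)\xrightarrow{P}0.$$

By part (1), no procedure satisfies the conclusion of Theorem 2 throughout $\mathcal P$ when $\mathcal O\gg N^{(q-2)/(2q-2)}$. The radius in part (2) is much larger than $N^{-1/2}$ already for $\mathcal O=1$.

Finally, we consider the classical median. Let $f=\ell(\theta_0,X)-\ell(\theta',X)$. Call $\theta'$ *nondegenerate* if $(f,v^T\dot\ell)$ has a nonsingular covariance matrix for some unit vector $v$. When $d\ge2$ and $\Sigma$ is nonsingular, this only says that $f$ is not constant. For a possibly random center $\vartheta_N$, write
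$$\mathsf d(\vartheta_N)=\big\|\widehat\Pi^{\theta'}-\mathcal N(\vartheta_N,H^{-1}/N)\big\|_{\rm TV}.$$

**Theorem 4.** *Let $\rho(x)=|x|$, let $\theta'$ be fixed, $k$ odd and $\mathcal O=0$, and let Assumptions 2–6 hold.*

1. *There is no $\vartheta_N$ with both $\sqrt N(\vartheta_N-\theta_0)\xrightarrow{d}\mathcal N(0,H^{-1}\Sigma H^{-1})$ and $\mathsf d(\vartheta_N)\xrightarrow{P}0$. If $\theta'$ is nondegenerate, then $\mathsf d(\vartheta_N)\xrightarrow{P}1$ for every $\sqrt N$-consistent $\vartheta_N$.*
2. *If $\theta'$ is nondegenerate and $k=o(N^{1/3})$, then $\mathsf d(\tilde\theta_N)\xrightarrow{P}0$ for $\tilde\theta_N=\operatorname{argmin}_\theta\widehat L(\theta,\theta')$. With probability tending to one, $\tilde\theta_N$ is the maximum likelihood estimator of a single block.*
3. *Take $p_\theta=\mathcal N(\theta,I_d)$ with $d\ge3$, $P=\mathcal N(0,I_d)$, $\|\theta'\|=1$, and the uniform prior on $\{\|\theta\|\le2\}$. If $N^{1/3}\ll k\ll N^{1/2}$, then $\mathsf d(\vartheta_N)\xrightarrow{P}1$ for every choice of $\vartheta_N$.*

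Part (1) proves the conjecture of MY for smooth models. By part (2), a Gaussian shape survives for few blocks, but around an inaccurate center. Part (3) shows that the exponent $1/3$ cannot be increased.

We now list the assumptions. Write $r(\theta)=\|\theta-\theta_0\|$ and $\mathcal B(t)=\{\theta\in\Theta:r(\theta)\le t\}$.

**Assumption 1.** The function $\rho$ is convex, even and continuously differentiable. Moreover, $\rho'(z)=z$ on $[-1,1]$, and $\rho'$ is constant and at most $2$ on $[2,\infty)$.

**Assumption 2.** For some $a\in(0,1]$, $a\,r(\theta)^2\le L(\theta)\le a^{-1}r(\theta)^2$ on $\Theta$.

**Assumption 3.** The map $\ell(\cdot,X)$ is a.s. continuous. For some $\sigma$ and $D\ge1$, and all $\theta,\theta',t,N$,
$$\|\ell(\theta,X)-\ell(\theta',X)-L(\theta,\theta')\|_{L_q}\le\sigma\|\theta-\theta'\|,\qquad\mathbb E\sup_{\theta\in\mathcal B(t)}|L_N(\theta,\theta_0)-L(\theta)|\le t\sqrt{D/N}.$$

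**Assumption 4.** $\Pi(\mathcal B(2t))\le e^D\Pi(\mathcal B(t))$ for all $t>0$, and $\sup_\theta\pi(\theta)\le e^D\pi(\theta_0)<\infty$.

**Assumption 5.** The point $\theta_0$ is interior, the prior density is continuous there, and $L(\theta_0+t)=\frac12t^THt+o(\|t\|^2)$. The map $\ell(\cdot,X)$ is a.s. differentiable at $\theta_0$, and Lipschitz on a fixed neighborhood of $\theta_0$ with a constant $\mathcal V(X)\in L_q$.

**Assumption 6** (Theorem 4 only). The set $\Theta$ is compact, $\Sigma$ is nonsingular, $q\in(2,3]$, $k\to\infty$ and $k=o(n^{q-2})$. Near $\theta_0$, $\ell(\cdot,X)$ is twice continuously differentiable, with Hessian dominated by a square-integrable function.

**Remark 2.** On a connected compact $\Theta$, Assumptions 1–3 and 5 of MY imply our Assumptions 1–5 with $q=2+\tau$. Indeed, their local Lipschitz bounds combine into a global one, which gives Assumption 3 by Dudley's bound. Assumption 2 follows from the positive definite Hessian and uniqueness of $\theta_0$. Assumption 4 holds because $\Pi(\mathcal B(t))\asymp\min(t^d,1)$. Theorems 1 and 2 need neither compactness, nor higher derivatives of $\rho$, nor equicontinuity of the gradient process.

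## 3. Examples.

**Example 1.** Take the Gaussian location model on $\Theta=\mathbb R^d$ with prior $\mathcal N(0,\nu^2I_d)$, and any $P$ with $q$ moments. Then $a=1/2$ and $\sigma=\sup_{\|v\|=1}\|v^T(X-\theta_0)\|_{L_q}$. By Anderson's inequality and a Gaussian shift, one may take $D=\operatorname{tr}\Sigma+d+\|\theta_0\|^2/(2\nu^2)$. For $n=1$, bounded $K$ and a sufficiently diffuse prior, Theorem 1 gives
$$\sqrt{(d+s)/N}+(\mathcal O/N)^{1-1/q}.$$
The first term is unavoidable even for Gaussian data, and the second does not depend on $d$.

**Example 2.** For a fixed model with three moments, the guarantees compare as follows.

| | MY | This paper, $n=1$ |
|---|---|---|
| Error of the mode | $N^{-1/4}+(\mathcal O/N)^{1/3}$ at best | $N^{-1/2}+(\mathcal O/N)^{2/3}$ |
| Contraction radius, $\mathcal O\ge1$ | larger than $\mathcal O^{1/2}N^{-3/8}$ | $N^{-1/2}+(\mathcal O/N)^{2/3}$ |
| Outliers allowed for contraction | $o(N^{1/2})$ | $N/3$ |
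| Outliers allowed for BvM | none | $o(N^{1/4})$ |

## 4. Discussion.

With a fixed scale, one outlier can create a jump of order $\Delta_n\sqrt n$ in the log-posterior. A scale proportional to $\|\theta-\theta'\|$, together with a reference point near $\theta_0$, makes this jump negligible. Large blocks are then unnecessary.

Several limitations remain. The user must choose $q$, and Theorem 3(1) shows that adaptation to both $q$ and $\mathcal O$ is impossible. That lower bound concerns methods that remain valid under misspecification. We have not optimized constants or studied approximate sampling, and Theorem 2 is for fixed $d$. The boundary cases $\mathcal O\asymp N^{(q-2)/(2q-2)}$ and $k\asymp N^{1/3}$ are not treated. Theorem 4(3) is proved only for the Gaussian model.

## 5. Proofs.

Lemmas 1–5 are in Appendix A, and Theorem 4 is proved in Appendix B. Let $Y_j(\theta,\theta')$ be the $j$th block average of the uncorrupted sample minus $L(\theta,\theta')$. Symmetrization and Khintchine's inequality give
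$$\|Y_1(\theta,\theta')\|_{L_q}\le2\sqrt{q/n}\,\sigma\|\theta-\theta'\|\le b(\theta,\theta')/100.\tag{3}$$

### 5.1. Proof of Theorem 1.

Work on the event of Lemma 3, and put $w(\theta)=\max(1,r(\theta)/\eta)$. For any $\theta'$, the function $F(\theta)=\widehat L(\theta,\theta')+L(\theta')$ satisfies, by Young's inequality,
$$|F(\theta)-L(\theta)|\le C\eta^{1/2}r(\theta)^{3/2}+C\eta^2w(\theta')^{3/2}\le\tfrac a2r(\theta)^2+C'\eta^2w(\theta')^{3/2}.$$
By Lemma 4, for every $t\ge C\eta\,w(\theta')^{3/4}$,
$$\widehat\Pi^{\theta'}(r>t)\le e^{-aNt^2/8},\quad\text{and the mode of }\widehat\Pi^{\theta'}\text{ lies in }\mathcal B(t).\tag{4}$$

Condition on the data and put $w_i=w(\theta^{(i)})$. Since $N\eta^2\ge s$,
$$\mathbb E[w_{i+1}^s\mid\theta^{(i)}]\le(Cw_i^{3/4})^s+\int_0^\infty sx^{s-1}e^{-asx^2/8}dx\le(C_1w_i^{3/4})^s$$
with $C_1\ge1$. Jensen's inequality gives $\|w_{i+1}\|_{L_s}\le C_1\|w_i\|_{L_s}^{3/4}$. By the choice of $T$,
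$$\|w_T\|_{L_s}\le C_1^4w_0^{(3/4)^T}\le eC_1^4.$$
Hence $w_T\le e^2C_1^4$ with probability at least $1-e^{-s}$. Apply (4) with $\theta'=\theta^{(T)}$. ∎

### 5.2. Proof of Theorem 2.

Dominated convergence gives $\mathbb E\dot\ell=0$, and $H$ is positive definite by Assumption 2.

*Step 1: the ordinary posterior.* Let $\Pi_N\propto e^{-NL_N(\theta,\theta_0)}\pi(\theta)$. Markov's inequality on the balls $\mathcal B(2^l\sqrt A)$, $l\ge0$, shows that
$$\mathbb P\big(\exists\theta:|L_N(\theta,\theta_0)-L(\theta)|>\tfrac a2r(\theta)^2+A\big)\le16a^{-1}\sqrt{D/(NA)}.$$
Thus Lemma 4 applies to $\Pi_N$ with $A=O_P(1/N)$. By Lemma 5, uniformly over bounded $h$,
$$NL_N(\theta_0+h/\sqrt N,\theta_0)=\tfrac12h^THh-\sqrt N\,h^TH(\theta_N^*-\theta_0)+o_P(1).\tag{5}$$
The tail bound of Lemma 4, (5) and continuity of the prior give $\|\Pi_N-\mathcal N(\theta_N^*,H^{-1}/N)\|_{\rm TV}\xrightarrow{P}0$.

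*Step 2: empirical moments.* Fix $R$ and put $V_j=n^{-1/2}\sum_{i\in G_j}\dot\ell(\tilde X_i)$. By Lemma 5, for all $\theta,\theta'\in\mathcal B(R\delta)$,
$$|\sqrt n\,Y_j(\theta,\theta')-(\theta-\theta')^TV_j|\le2\delta Z_j,$$
where the $Z_j$ are i.i.d. and $\|Z_1\|_{L_q}\to0$.

For a unit vector $v$, (3) and Fatou's lemma give $\|v^TV_1\|_{L_q}\le K/100$. The variables $|v^TV_1|^q$ are uniformly integrable in $n$. To see this, split $v^T\dot\ell$ into a centered bounded part and a centered part of small $L_q$ norm, and apply the moment inequality behind (3) to each.

The law of large numbers on a $1/2$-net of the sphere now bounds $\sup_{\|v\|=1}(k^{-1}\sum_j|v^TV_j|^q)^{1/q}$ by $K/50+o_P(1)$. Hence, with probability tending to one,
$$\frac1k\sum_j|Y_j(\theta,\theta')|^q\le(b/6)^q\qquad\text{for all }\theta,\theta'\in\mathcal B(R\delta).\tag{6}$$

*Step 3: comparison.* Suppose (6) holds. If $\mathcal O\ge1$, take $\lambda=(b/6)(k/\mathcal O)^{1/q}$ and $\mu=L(\theta,\theta')$. In the notation of Lemma 1, Minkowski's inequality gives $W_\lambda(\mu)\le b/3$, and $\lambda\ge1000b$ eventually. Moreover,
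$$|\bar\chi_\lambda(\mu)-(L_N-L)(\theta,\theta')|\le2\lambda\mathcal O/k+(b/6)^q\lambda^{1-q}.$$
Lemma 1 and (2) therefore yield
$$N\sup_{\theta,\theta'\in\mathcal B(R\delta)}|\widehat L-L_N|\le C(2R+1)K^2\sqrt k\,(\mathcal O/k)^{1-1/q}\to0.\tag{7}$$
If $\mathcal O=0$, letting $\lambda\to\infty$ gives (7) as well.

For fixed $s$ we have $\eta=O(\delta)$. Given $\epsilon>0$, Theorem 1, its proof and Step 1 provide $R$ for which the following holds with probability at least $1-\epsilon$ for large $N$: the ball $\mathcal B(R\delta)$ contains $\theta^{(T)}$, $\widehat\theta_N$ and $\theta_N^*$, and has mass at least $1-\epsilon$ under both $\widehat\Pi_N$ and $\Pi_N$.

By (7), the two log-densities differ on this ball by a constant plus $o(1)$. As $\epsilon$ is arbitrary, the first claim follows.

It also follows that the density of $\Pi_N$ at $\widehat\theta_N$ is at least $1-o(1)$ times its value at $\theta_0$ and at $\theta_N^*$. The first comparison and Lemma 4 make $\widehat\theta_N$ $\sqrt N$-consistent. The second and (5) give $\sqrt N(\widehat\theta_N-\theta_N^*)\xrightarrow{P}0$. ∎

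### 5.3. Proof of Theorem 3.

*Part (1).* Suppose (ii) holds, and put $\epsilon_N=\mathcal O/(2N)$. Start with $P_0=\mathcal N(0,1)$. Given a finite mixture $P_i$ with mean $\mu_i$, set
$$P_{i+1}=(1-\epsilon_N)P_i+\epsilon_N\,\mathcal N(\mu_i+4t_N/\epsilon_N,1),\qquad N=N_i.$$
Then $\mu_{i+1}=\mu_i+4t_{N_i}$. As $N\to\infty$, the change in the $q$th moment tends to zero because $\epsilon_N^{1-q}t_N^q\to0$.

By replacing each observation independently with probability $\epsilon_N$, the adversary turns a $P_i$-sample into a $P_{i+1}$-sample. This takes at most $\mathcal O$ changes with probability tending to one. Hence we can choose $N_i>N_{i-1}$, with $N_{-1}=1$, so large that:

- $\mathbb E_{P_{i+1}}\Pi'_{N_i}(\theta>\mu_i+t_{N_i})\le1/4$;
- the mean and the $q$th moment increase by at most $2^{-i-2}$;
- $\epsilon_{N_i}\le2^{-i-2}/N_{i-1}$.

The $P_i$ converge in total variation to some $P\in\mathcal P$, with mean $\theta_0=\lim_j\mu_j\ge\mu_i+4t_{N_i}$. The $N_i$-fold products of $P$ and $P_{i+1}$ are within $N_i\sum_{j>i}\epsilon_{N_j}\le1/4$ in total variation. Thus $\mathbb E_P\Pi'_{N_i}(|\theta-\theta_0|\le t_{N_i})\le1/2$ for every $i$, contradicting (i).

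*Part (2).* Here $0\le\rho''\le1$ and $\rho''$ is Lipschitz. Let $\widehat L_0$ be the estimator computed from the last $k-\mathcal O$ blocks, which the adversary leaves intact. Then
$$\widehat L_0(\theta)=\tfrac12(\|\theta\|^2-\|\theta'\|^2)+n^{-1/2}\zeta(\theta-\theta'),$$
where $\zeta(u)$ solves $\sum_j\rho'((u^TV_j-\zeta)/\Delta_n)=0$ and the $V_j$ are standard normal.

Consider the functions $\Delta_n\rho'$, $\rho''$ and $V_j\rho''$, evaluated at $(u^TV_j-z)/\Delta_n$. They are Lipschitz in $(u,z)$ with constant $C(1+\|V_j\|)^2$. By Dudley's bound, their averages are within $O_P(k^{-1/2})$ of their means, uniformly over $\|u\|\le2$ and $|z|\le1$.

The first mean vanishes at $z=0$, the second tends to $1$, and the third is $O(|z|)$ by symmetry. It follows that, uniformly in $u$,
$$\zeta=O_P(k^{-1/2}),\qquad\nabla\zeta=\textstyle\sum_jV_j\rho''\big/\sum_j\rho''=O_P(k^{-1/2}).$$

Put $\kappa=\Delta_n\mathcal O/(k\sqrt n)\to0$ and $t=\sqrt\kappa/5$. Choose a unit vector $v$ with $v^T\theta'=2t$, and put the outlier $Mv$ in each of the first $\mathcal O$ blocks. As $M\to\infty$, their averages tend uniformly to $+\infty$ on the disc $\{\|\theta\|\le t\}$, and to $-\infty$ on the disc $\{\|\theta-4tv\|\le t\}$.

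For large $M$, these blocks contribute at least $\mathcal O$ in absolute value to the estimating equation. Moving $z$ by $\kappa$ changes the contribution of the other blocks by less than $\mathcal O$. So $\widehat L\ge\widehat L_0+\kappa$ on the first disc, and $\widehat L\le\widehat L_0-\kappa$ on the second. The ratio of their posterior masses is at most
$$\exp\big(-2N\kappa+N(5t)^2/2+O_P(\sqrt N\,t)\big)=\exp\big(-\tfrac32N\kappa+O_P(\sqrt{N\kappa})\big).$$
This tends to zero because $N\kappa=\Delta_n\mathcal O\sqrt n\to\infty$. ∎

## References

- Audibert, J.-Y. and Catoni, O. (2011). Robust linear least squares regression. *Ann. Statist.* 39.
- Baraud, Y. and Birgé, L. (2020). Robust Bayes-like estimation: rho-Bayes estimation. *Ann. Statist.* 48.
- Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities.* Oxford University Press.
- Chen, X. and Zhou, W.-X. (2020). Robust inference via multiplier bootstrap. *Ann. Statist.* 48.
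- Dalalyan, A. and Minasyan, A. (2022). All-in-one robust estimator of the Gaussian mean. *Ann. Statist.* 50.
- Esseen, C.-G. (1966). On the Kolmogorov–Rogozin inequality for the concentration function. *Z. Wahrsch. Verw. Gebiete* 5.
- Fujisawa, M., Adachi, M. and Matsubara, T. (2026). Generalised robust Bayes for joint inference of model and contamination. arXiv:2607.25665.
- Huber, P. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* 35.
- Khribch, E. M. and Alquier, P. (2026). Robust Bayesian inference via variational approximations of generalized rho-posteriors. arXiv:2601.07325.
- Kim, J. and Pollard, D. (1990). Cube root asymptotics. *Ann. Statist.* 18.
- Kleijn, B. and van der Vaart, A. (2012). The Bernstein–von Mises theorem under misspecification. *Electron. J. Stat.* 6.
- Kock, A. B. and Preinerstorfer, D. (2025). High-dimensional Gaussian and bootstrap approximations for robust means. Preprint.
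- Lecué, G. and Lerasle, M. (2020). Robust machine learning by median-of-means: theory and practice. *Ann. Statist.* 48.
- Lugosi, G. and Mendelson, S. (2020). Risk minimization by median-of-means tournaments. *J. Eur. Math. Soc.* 22.
- Lugosi, G. and Mendelson, S. (2021). Robust multivariate mean estimation: the optimality of trimmed mean. *Ann. Statist.* 49.
- Marusic, J., Avella Medina, M. and Rush, C. (2025). A theoretical framework for M-posteriors. arXiv:2510.01358.
- Minsker, S. (2018). Uniform bounds for robust mean estimators. arXiv:1812.03523.
- Minsker, S. (2019). Distributed statistical estimation and rates of convergence in normal approximation. *Electron. J. Stat.* 13.
- Minsker, S. and Yao, S. (2025). Generalized median of means principle for Bayesian inference. *Machine Learning.* arXiv:2203.06617.
- Oliveira, R. I. and Resende, L. (2023). Trimmed sample means for robust uniform mean estimation and regression. arXiv:2302.06710.
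- van der Vaart, A. and Wellner, J. (1996). *Weak Convergence and Empirical Processes.* Springer.
- Wu, B., Tian, P., Wang, Y. and Blei, D. (2026). Distributionally robust posterior sampling: a variational approach. arXiv:2612.18049.

## Appendix A. Technical results.

Given numbers $y_1,\dots,y_k$ and $b>0$, let $m$, $\widehat\lambda$ and $\widehat\mu$ be the median, scale and estimator of Section 1.1. Let $\chi_\lambda$ denote projection onto $[-\lambda,\lambda]$, and put
$$W_\lambda(z)=\Big(\frac1k\sum_j\min(|y_j-z|,\lambda)^q\Big)^{1/q},\qquad\bar\chi_\lambda(z)=\frac1k\sum_j\chi_\lambda(y_j-z).$$

**Lemma 1.** *We always have $|\widehat\mu-m|\le2000b$. If $\lambda\ge1000b$ and $W_\lambda(\mu)\le b/3$, then*
$$|\widehat\mu-\mu-\bar\chi_\lambda(\mu)|\le50b\,(10b/\lambda)^{q-1}.\tag{8}$$

*Proof.* Put $\psi(x)=\widehat\lambda\rho'(x/\widehat\lambda)$, or $\psi(x)=x$ if $\widehat\lambda=\infty$. Then $\widehat\mu$ is a zero of the nonincreasing function $\Psi(z)=k^{-1}\sum_j\psi(y_j-z)$. We first prove (8) under the conditions
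$$1000b\le\lambda\le\widehat\lambda,\qquad|\mu-m|\le b.\tag{9}$$
Each $W_\lambda$ is $1$-Lipschitz, and $W_{\widehat\lambda}(m)\le b$. Hence $|\bar\chi_\lambda(\mu)|\le2b$, and $W_{\widehat\lambda}(\mu+t)\le5b$ for $|t|\le3b$.

Fix such a $t$. If $|y_j-\mu-t|\le\lambda/2$, then $\psi(y_j-\mu-t)=\chi_\lambda(y_j-\mu)-t$. Otherwise $x_j:=\min(|y_j-\mu-t|,\widehat\lambda)\ge\lambda/2$, and the two sides differ by at most $2x_j+\lambda+3b\le5x_j^q(\lambda/2)^{1-q}$. Consequently
$$|\Psi(\mu+t)-\bar\chi_\lambda(\mu)+t|\le E:=25b(10b/\lambda)^{q-1}\le b/4.$$
So $\Psi$ has opposite strict signs at $\mu+\bar\chi_\lambda(\mu)\pm2E$, which proves (8) under (9).

At least half of the $y_j$ satisfy $|y_j-\mu|\ge|m-\mu|$. The hypotheses of the lemma therefore give $|m-\mu|\le2b/3$ and then $W_\lambda(m)\le b$, so they imply (9).

For the first claim, if $\widehat\lambda\ge1000b$, use (9) with $\mu=m$ and $\lambda=1000b$. Otherwise, use $\Psi(m+2\widehat\lambda)\le0\le\Psi(m-2\widehat\lambda)$, which holds because $\rho'$ is constant beyond $2$. ∎

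The next proof follows the truncation method of Lugosi and Mendelson (2021) and Oliveira and Resende (2023).

**Lemma 2.** *There are $c_1\in(0,1)$ and $C$, depending only on $q$, such that the following holds for $1\le s\le c_1k$ and $\mathcal O\le k/3$. Let $\mathcal F\subseteq\Theta^2$, let $\mathcal R>0$ bound $\mathbb E\sup_{\mathcal F}|L_N-L|$, and let $b\le B$ on $\mathcal F$. Suppose that $b\ge B/2$ on $\mathcal F$, or that $B\le\mathcal R$. Then, with probability at least $1-2e^{-s}$,*
$$\sup_{\mathcal F}|\widehat L-L|\le C\big(\mathcal R+B\sqrt{s/k}+B(\mathcal O/k)^{1-1/q}\big).$$

*Proof.* We use Bousquet's inequality together with symmetrization, contraction and desymmetrization (Boucheron et al., 2013, Chapters 11–12). Let $\phi$ be $\Lambda$-Lipschitz with $\phi(0)=0$, $|\phi|\le U$ and $\sup_{\mathcal F}\mathbb E\phi(Y_1)^2\le v$. Then, with probability at least $1-e^{-s}$,
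$$\sup_{\mathcal F}\Big|\frac1k\sum_j\phi(Y_j)-\mathbb E\phi(Y_1)\Big|\le16\Lambda\mathcal R+\sqrt{2vs/k}+3Us/k.\tag{10}$$

Put $\epsilon=(s+\mathcal O)/k$ and $\lambda=c_2B\min\{(B/\mathcal R)^{1/(q-1)},\epsilon^{-1/q}\}$. Apply (10) to $\phi(y)=\min(|y|,\lambda)^q$, use (3), and add $\lambda^q\mathcal O/k$ for the corrupted blocks. For small $c_2=c_2(q)$ this gives, throughout $\mathcal F$,
$$W_\lambda(L)^q\le2(B/100)^q+16q\lambda^{q-1}\mathcal R+4\lambda^q\epsilon\le(B/6)^q.\tag{11}$$

Choose $c_1$ so that $\lambda\ge1000B$ whenever $\mathcal R\le c_1B$ and $\mathcal O\le c_1k$. In that case $b\ge B/2$, so (8) applies with $\mu=L$. Applying (10) to $\phi=\chi_\lambda$ gives
$$|\bar\chi_\lambda(L)|\le16\mathcal R+B\sqrt{s/k}+3\lambda\epsilon+B^q\lambda^{1-q}.$$
Both $\lambda\epsilon$ and $B^q\lambda^{1-q}$ are at most $C(\mathcal R+B\epsilon^{1-1/q})$. The claim follows because $q\ge2$.

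In the remaining cases, $B'=\max(B,\mathcal R/c_1)$ is at most a constant times the asserted bound. Apply (11) to the uncorrupted sample, with $\mathcal O=0$ and with $B'$ in place of $B$. It shows that at most $k/36$ of the $|Y_j|$ exceed $B'$. Since $1/3+1/36<1/2$, we get $|m-L|\le B'$. Lemma 1 then gives $|\widehat L-L|\le2001B'$. ∎

**Lemma 3.** *In the setting of Theorem 1, with probability at least $1-7e^{-s}$, for all $\theta,\theta'\in\Theta$,*
$$|\widehat L(\theta,\theta')-L(\theta,\theta')|\le C\eta^{1/2}\max(r(\theta),r(\theta'),\eta)^{3/2}.$$

*Proof.* Let $u_l=2^l\eta$ for $l\ge0$. It suffices to bound the error on $\mathcal B(u_l)^2$ by $C2^{l/2}u_l\eta$. On this set we may take $\mathcal R=2u_l\eta$, and $b\le B_l:=3Ku_l/\sqrt n$. Put $i_*=\lceil\log_2(3\sqrt k)\rceil$. If $c$ is small, the condition $1\le s\le ck$ ensures $s\le c_1k/30$ and $i_*\le c_1k/3$.

For $l\le c_1k/3$, divide the pairs into the classes $\{2^{-i-1}B_l<b\le2^{-i}B_l\}$, $0\le i<i_*$, and the class $\{b\le2^{-i_*}B_l\}$. Since $2^{-i_*}B_l\le\mathcal R$, Lemma 2 applies to each class with $s+l+i$ in place of $s$. It gives the bound $C\sqrt{1+l}\,u_l\eta$. The failure probabilities sum to less than $5.1e^{-s}$.

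For $l>c_1k/3$, Jensen's inequality gives $\mathbb E\sup|Y_1|\le k\mathcal R$. Hence $\max_j\sup|Y_j|\le k^2l^2e^s\mathcal R$ outside an event of probability $e^{-s}/l^2$. The observed median lies within the range of the uncorrupted block averages. By Lemma 1, the error is therefore at most $k^2l^2e^s\mathcal R+2000B_l$. This is at most $C2^{l/2}u_l\eta$, since $k\le3l/c_1$, $s\le l/10$ and $B_l\le3\sqrt k\,u_l\eta$. These failure probabilities sum to less than $1.7e^{-s}$. ∎

**Lemma 4.** *Suppose that $|F-L|\le\frac a2r^2+A$ on $\Theta$, and let $t^2\ge C(a)(A+D/N)$. The probability measure with density proportional to $e^{-NF(\theta)}\pi(\theta)$ gives mass at most $e^{-aNt^2/8}$ to $\{r>t\}$. Every point where this density is at least $e^{-1}$ times its value at $\theta_0$ lies in $\mathcal B(t)$.*

*Proof.* Choose an integer $p=p(a)$ such that $F\le at^2/8+A$ on $\mathcal B(2^{-p}t)$. Compare this ball with the shells $\{2^lt<r\le2^{l+1}t\}$. By Assumptions 2 and 4, the mass in question is at most
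$$\sum_{l\ge0}\exp\big((l+1+p)D+2NA+aNt^2/8-aN4^lt^2/2\big)\le\sum_{l\ge0}e^{-aN4^lt^2/4}\le e^{-aNt^2/8}.$$
A point as in the second claim satisfies $aNr^2/2\le2NA+D+1$. ∎

**Lemma 5.** *Let Assumption 5 hold, and put $g_h=\delta^{-1}[\ell(\theta_0+\delta h,\cdot)-\ell(\theta_0,\cdot)]-h^T\dot\ell$. For fixed $R$, as $\delta\to0$,*
$$\sup_{n\ge1}\Big\|\sup_{\|h\|\le R}\Big|n^{-1/2}\sum_{i=1}^n(g_h(\tilde X_i)-\mathbb Eg_h)\Big|\Big\|_{L_q}\to0.$$

*Proof.* The map $h\mapsto g_h$ is $2\mathcal V$-Lipschitz and $g_0=0$. The envelope $\bar g=\sup_{\|h\|\le R}|g_h|\le2R\mathcal V$ tends to zero a.s., hence in $L_q$. In the empirical $L_2$ norm $\|\cdot\|_n$, the entropy of the class at scale $x$ is at most $4dR\|\mathcal V\|_n/x$. The entropy integral is therefore at most $C(dR\|\mathcal V\|_n\|\bar g\|_n)^{1/2}$. By symmetrization, Dudley's bound for moments and the Cauchy–Schwarz inequality, the norm in the statement is at most $C(dR\|\mathcal V\|_{L_q}\|\bar g\|_{L_q})^{1/2}$. ∎

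## Appendix B. Proof of Theorem 4.

### B.1. Preliminaries.

Use the coordinate $u=\sqrt n(\theta-\theta_0)$. Put $S_j(u)=n\bar L_j(\theta,\theta')$, $V_j=\nabla S_j(0)$ and $S=\operatorname{med}_jS_j$. The posterior density is proportional to $\pi(\theta)e^{-kS(u)}$. Let $J(u)$ be the index of the median block, with ties broken by independent uniform labels. "With high probability" means with probability tending to one.

**(F1)** Given $\epsilon>0$, there is $t>0$ such that, with high probability, $\|\nabla^2S_j(u)-H\|\le\epsilon$ for all $j$ and all $\|u\|\le t\sqrt n$. This follows from Chebyshev's inequality, applied to the Hessian at $\theta_0$ and to its oscillation over $\mathcal B(t)$, and a union bound using $k=o(n)$. Also, $\max_j\|V_j\|=O_P(k^{1/q})=o_P(\sqrt k)$.

In (F2) and (F3), $\theta'$ is nondegenerate and $u=O(k^{-1/2})$ is deterministic.

**(F2)** The variable $S_1(u)$ lies in any given unit interval with probability at most $C/\sqrt n$. The pair $(S_1(u),\sqrt n\,v^TV_1)$ lies in any given unit square with probability at most $C/n$.

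Indeed, by Esseen (1966), a sum of $n$ i.i.d. vectors with characteristic function $\varphi$ lies in a unit cube with probability at most $C_\kappa\int_{\|t\|\le\kappa}|\varphi(t)|^ndt$, for any $\kappa>0$. Here the covariances are uniformly nonsingular and the centered $q$th moments are bounded. Hence $|\varphi(t)|\le e^{-c\|t\|^2}$ on a fixed neighborhood of zero.

**(F3)** Let $E_j$ be the event that block $j$ has a prescribed property, and let $\mu=\mathbb ES_1(u)$. Then
$$\mathbb P(E_{J(u)})\le\mathbb P\big(|S(u)-\mu|>M\sqrt{n/k}\big)+C\sqrt k\;\mathbb P\big(E_1,\ |S_1(u)-\mu|\le M\sqrt{n/k}\big).$$
This holds because, conditionally on block 1, the probability of $J(u)=1$ is at most $\binom{k-1}{(k-1)/2}2^{1-k}\le C/\sqrt k$.

The first term vanishes as $N\to\infty$ and then $M\to\infty$. To see this, note that the Berry–Esseen error for $S_1(u)$ is $O(n^{1-q/2})=o(k^{-1/2})$, and apply Hoeffding's inequality to the number of blocks beyond $\mu\pm M\sqrt{n/k}$.

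**(F4)** Let $U_N=o_P(\sqrt n)$ be a center in the $u$ coordinate. Its distance $\mathsf d$ tends to $1$ in probability if, for all $R$ and $A$,
$$\sup_z\operatorname{Leb}\{\|h\|\le R:|kS(U_N+h/\sqrt k)-z|\le A\}\xrightarrow{P}0.\tag{12}$$
To prove this, let $g$ and $\phi$ be the posterior and Gaussian densities of $h$. For $\beta\in(0,1)$,
$$\int\min(g,\phi)\le\int_{\|h\|>R}\phi+\beta(2R)^d+\|\phi\|_\infty\big(\beta+\operatorname{Leb}\{\|h\|\le R:\beta\le g\le1/\beta\}\big).$$
The last measure tends to zero by (12) and continuity of the prior. Now let $\beta\to0$ and then $R\to\infty$.

Call block $j$ *$\epsilon$-steep* if some directional derivative of $S_j$ is at least $\epsilon$ throughout the ball in (12). Integration along that direction shows that the points at which such a block is the median contribute at most $C_RA/(\epsilon\sqrt k)$ to the measure in (12).

### B.2. Part (1).

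Suppose first that $\theta'$ is nondegenerate. Since $R$ is arbitrary, it suffices to verify (12) with $U_N=0$. By (F2), for $M\ge1$,
$$\sqrt k\;\mathbb P\big(|v^TV_1|<2\epsilon,\ |S_1(u)-\mu|\le M\sqrt{n/k}\big)\le CM\epsilon+o(1).$$
By (F3) and Fubini's theorem, the expected measure of $\{\|h\|\le R:|v^TV_{J(h/\sqrt k)}|<2\epsilon\}$ vanishes as $N\to\infty$ and then $\epsilon\to0$.

With high probability, (F1) shows that the median block at every other $h$ is $\epsilon$-steep. It also shows that any block contributing to the set in (12) satisfies $|S_j(0)-z/k|\le1/2$.

It remains to count such blocks. Let $p_i=\mathbb P(S_1(0)\in[i,i+1))\le C/\sqrt n$, and let $x=\lceil\beta\sqrt k\rceil$ with $\beta>0$ fixed. Since $k=o(n)$, eventually $ekp_i/x\le1/2$ for all $i$. The probability that some interval $[i,i+1)$ contains $x$ of the values $S_j(0)$ is then at most
$$\sum_i(ekp_i/x)^x\le(ek/x)2^{1-x}\to0.$$
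So, uniformly in $z$, only $o_P(\sqrt k)$ steep blocks contribute, each by at most $C_RA/(\epsilon\sqrt k)$. This proves (12).

Now suppose that $\theta'$ is degenerate. As $\Sigma$ is nonsingular, $f-\mathbb Ef=c^T\dot\ell$, where either $c=0$ or $d=1$. By (F1), for $u=\pm h/\sqrt k$ and uniformly in $j$,
$$S_j(u)=n\mathbb Ef+(\sqrt n\,c+u)^TV_j+\tfrac12u^THu+o_P(1/k).$$
The median is odd and homogeneous, so in both cases
$$\Xi(h):=k\big[S(h/\sqrt k)-S(-h/\sqrt k)\big]=2\sqrt k\operatorname{med}_j(h^TV_j)+o_P(1).$$

Put $\sigma_h^2=h^T\Sigma h$; in this paragraph $\pi$ is the usual constant. The Berry–Esseen theorem gives
$$\mathbb P(h^TV_1\le x/\sqrt k)=\frac12+\frac{x}{\sigma_h\sqrt{2\pi k}}+o(k^{-1/2}).$$
The binomial central limit theorem then gives $\Xi(h)\xrightarrow{d}\mathcal N(0,2\pi\sigma_h^2)$, as in Minsker (2019). For $h$ uniform on the unit ball and independent of the data, $\mathbb E\cos\Xi(h)\to\mathbb Ee^{-\pi\sigma_h^2}$.

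Suppose a center $\vartheta_N$ as in the statement existed. Then the ratio of the posterior and Gaussian densities would tend to $1$ in probability at both $h$ and $-h$, giving
$$\Xi(h)=-2h^TH\sqrt N(\vartheta_N-\theta_0)+o_P(1).$$
Hence $\mathbb E\cos\Xi(h)\to\mathbb Ee^{-2\sigma_h^2}$, a contradiction. ∎

### B.3. Part (2).

Now $k/\sqrt n\to0$. Write $J=J(0)$, and split $V_1=V'+V''$ according to the two halves of the block, so that $\|V_1\|\le2\max(\|V'\|,\|V''\|)$. Condition on each half in turn and apply (F2) to the other. Uniformly in $z$, for $A,x,M\ge1$, this gives
$$\mathbb P\big(|S_1(0)-z|\le A(1+\|V_1\|^2)\big)\le\frac{CA}{\sqrt n},\qquad\mathbb P\big(\|V_1\|>M,\ |S_1(0)-z|\le x\big)\le\frac{Cx}{M^2\sqrt n}.$$
The second bound and (F3) give $V_J=O_P(1)$.

If $j\ne J$, then $S_J(0)$ is one of the two middle values of $\{S_i(0)\}_{i\ne j}$, and these values are independent of block $j$. The first bound and a union bound therefore show that, for each fixed $A$, with high probability
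$$|S_j(0)-S_J(0)|>A(1+\|V_j\|^2)\qquad\text{for all }j\ne J.\tag{13}$$

Assumption 3 and Markov's inequality give $\max_j\sup_\theta|\bar L_j(\theta,\theta_0)-L(\theta)|=O_P(k/\sqrt n)=o_P(1)$. Use this away from $\theta_0$ and (F1) near $\theta_0$. With high probability,
$$S_j(u)-S_j(0)\ge c\|u\|^2-C\|V_j\|^2\qquad\text{for all }j\text{ and }u.\tag{14}$$

Work on $\{\|V_J\|\le M\}$. Choose $R$ large in terms of $M$, and then $A$ large in terms of both. By (13) and (F1), no $S_j$ crosses $S_J$ on $\{\|u\|\le R\}$, so $S=S_J$ there.

Outside this ball, apply (13) and (14) to block $J$ and to the $(k-1)/2$ blocks above it at $u=0$. They give $S(u)\ge S_J(0)+c\|u\|^2/2$. The integral of $e^{-k(S(u)-S_J(0))}$ over this region is thus $o(k^{-d/2})$.

Inside the ball, $S_J$ has Hessian $H+o_P(1)$ uniformly, and an interior minimizer $\tilde u=-H^{-1}V_J+o_P(1)$. This point is the global minimizer of both $S$ and $S_J$. Taylor expansion at $\tilde u$ and dominated convergence show that the posterior of $u$ is within $o_P(1)$ of $\mathcal N(\tilde u,H^{-1}/k)$ in total variation. Let $M\to\infty$. ∎

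### B.4. Part (3).

Rotate so that $\theta'=-e_1$. The $V_j$ are standard normal. With $w=\sqrt n\,e_1+u$,
$$S(u)=\text{const}+\tfrac12\|u\|^2+\Gamma(u),\qquad\Gamma(u)=\operatorname{med}_j\,w^TV_j.$$
Put $\gamma=k/\sqrt n\to\infty$ and $\epsilon=\gamma^{-2/7}$. Then $\gamma\epsilon^3\to\infty$, $\gamma\epsilon^4\to0$ and $\epsilon\sqrt k\to\infty$.

Let $J=J(0)$, $\xi=e_1^TV_J=O_P(k^{-1/2})$, and $V_j'=V_j-\xi e_1$ for $j\ne J$. Given $\xi$, after relabeling, these vectors form two independent samples of size $(k-1)/2$, one on each side of the hyperplane $\{x_1=0\}$.

Let $Q$ be their joint law for $\xi=0$. The $\chi^2$-divergence from the corresponding factor of $Q$ is $O(\xi^2)$ per vector, so the actual law is contiguous to $Q$. We may therefore prove high-probability statements about the $V_j'$ under $Q$.

*Localization.* We use a peeling argument of the kind in Kim and Pollard (1990). Let $r=2^l\epsilon\le4\sqrt n$ with $l\ge0$, and put $t=\min(r^2,r)/100$. For $\|u\|\le r$, the number of $j\ne J$ with $w^TV_j'\le t$ has $Q$-mean at least $(k-1)/2+c\gamma t$. This number equals
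$$\frac{k-1}2+\sum_{j\ne J}\big(\mathbf 1\{w^TV_j'\le t\}-\mathbf 1\{e_1^TV_j'\le0\}\big).$$

The summands form a VC class with envelope $\mathbf 1\{\sqrt n|x_1|\le t+r\|x\|\}$, whose mean is at most $Cr/\sqrt n$. For such a class, the expected supremum of a centered sum of at most $k$ i.i.d. terms is at most $C\sqrt k$ times the $L_2$ norm of the envelope (van der Vaart and Wellner, 1996, Theorem 2.14.1). Here that bound is $C\sqrt{\gamma r}$.

Since $\sum_r\sqrt{\gamma r}/(\gamma t)\le C(\gamma\epsilon^3)^{-1/2}\to0$, with high probability the count exceeds $(k-1)/2$ for all such $r$ and $u$. By symmetry, so does the number of $j\ne J$ with $w^TV_j'\ge-t$. Thus $|\Gamma(u)-\Gamma(0)-u_1\xi|\le t$. As $\xi=o_P(\epsilon)$, with high probability
$$|\Gamma(u)-\Gamma(0)|\le\max(\|u\|,\epsilon)^2/10\qquad\text{for all }\|u\|\le2\sqrt n.\tag{15}$$
Because $k\epsilon^2\to\infty$, (15) forces the posterior to concentrate on $\{\|u\|\le2\epsilon\}$. This settles all centers with $\|U_N\|>3\epsilon$.

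*The remaining centers.* If $\|U_N\|\le3\epsilon$, the ball in (12) eventually lies in $\{\|u\|\le4\epsilon\}$. By (15), a block $j\ne J$ that is the median somewhere in this set satisfies
$$\sqrt n\,|e_1^TV_j'|\le6\epsilon^2+4\epsilon\|V_j'\|.$$
Under $Q$, the expected number of blocks satisfying this inequality is $O(\gamma\epsilon)$. The expected number that also have $\|V_j'\|\le6\epsilon$ is $O(\gamma\epsilon^{d+1})$, which tends to zero as $d\ge3$. The last $d-1$ coordinates of $V_J$ are standard normal.

So, with high probability, every block that is the median somewhere in $\{\|u\|\le4\epsilon\}$ has $\|V_j\|>5\epsilon$. Since $\nabla S_j(u)=u+V_j$, each such block is $\epsilon$-steep. The measure in (12) is therefore
$$O_P(\gamma\epsilon)\cdot\frac{C_RA}{\epsilon\sqrt k}=O_P\big(\sqrt{k/n}\big)=o_P(1),$$
and (F4) completes the proof. ∎
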